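# Forbidden subspaces for Rosenthal compacta with finite, countable or metrizable fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Poveda and Todorcevic proved that a separable Rosenthal compactum of premetric degree exactly $n$ contains the $n$-split interval or the Alexandroff $n$-plicate of the Cantor set. We remove the upper bound on the degree, and so characterize each finite degree by three forbidden subspaces. We then go beyond finite degrees. The separable Rosenthal compacta that admit a continuous map to a metric space with finite fibres, with countable fibres, or with metrizable fibres are each characterized by five forbidden subspaces. Every countable Cantor–Bendixson bound on the fibres is characterized by at most six. No space can be omitted from any of these lists.

## 1. Introduction

All spaces are Hausdorff. "$K$ contains $Y$" means that $Y$ embeds homeomorphically in $K$. A *Rosenthal compactum* is a space homeomorphic to a pointwise compact subset of $B_1(X)$, the real functions of the first Baire class on a Polish space $X$. We use the following notation:

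- $C=2^{\mathbb N}$, ordered lexicographically;
- $S$ is the split interval, without isolated points;
- $D$ is the Alexandroff duplicate of $C$;
- $A$ is the one-point compactification of a discrete set of size continuum.

Let $\mathfrak F$ be a class of compact spaces. A compact space is *$\mathfrak F$-fibered* if it has a continuous map onto a metric compactum with all fibres in $\mathfrak F$. It is *premetric of degree at most $n$* if it has such a map whose fibres have at most $n$ points.

### Previous results

Todorcevic [To] proved that a nonmetrizable separable Rosenthal compactum contains $A$, $D$ or $S$; see also [ADK]. Avilés, Poveda and Todorcevic introduced the $n$-split interval $S_n(I)$ and the Alexandroff $n$-plicate $D_n(C)$, and proved the following.

> **Theorem [APT].** Let $n\ge2$. If a separable Rosenthal compactum is premetric of degree at most $n$, but not of degree at most $n-1$, then it contains $S_n(I)$ or $D_n(C)$.

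Their proof uses the upper bound to ensure that the $n$-tuples it constructs are entire fibres, which locates their accumulation points. The theorem does not apply to spaces without a finite degree.

Avilés and Todorcevic [AT1] found finite bases for a different invariant, the open degree. The open degree does not determine the premetric degree: for instance, all the spaces $D_n(C)$ have open degree 2. Finitely and metrizably fibered compacta are studied in connection with Rosenthal compacta in [KM] and [AK]. To my knowledge, no characterization by forbidden subspaces was known for any of the fibre conditions below, other than metrizability itself.

### New results

For a compact space $Y$ and points $p,q\in Y$, possibly equal, put
$$R(Y,p,q)=\{(a,(y_c)_{c\in C})\in C\times Y^C:\ y_c=p\text{ for }c>a,\ \ y_c=q\text{ for }c<a\}.$$
This is a closed subspace of the product, and is a resolution in the sense of Fedorchuk. We write its points as $(a,y)$, where $y=y_a$. Each fibre $\{a\}\times Y$ is a copy of $Y$. The sets $\{b\}\times Y$ converge to $(a,p)$ as $b\uparrow a$, and to $(a,q)$ as $b\downarrow a$.

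Interchanging $p$ and $q$ gives a homeomorphic space. Every Cantor set $P\subseteq C$ is homeomorphic to $C$ by an increasing map, so the part of $R(Y,p,q)$ over $P$ is again a copy of $R(Y,p,q)$.

Write $F^{(\alpha)}$ for the Cantor–Bendixson derivatives of $F$. Let $\Omega_{\alpha,m}$ be the topological sum of $m$ copies of $[0,\omega^\alpha]$. The table assigns *test triples* to each class $\mathfrak F$. In every row both $p=q$ and $p\ne q$ are allowed. Triples are counted up to homeomorphism and interchange of $p,q$.

| Row | The class $\mathfrak F$ of fibres $F$ | Test triples $(Y,p,q)$ | Number |
|---|---|---|---|
| (a), $2\le n<\omega$ | fewer than $n$ points | $Y$ has $n$ points | 2 |
| (b), $1\le\alpha<\omega_1$, $1\le m<\omega$ | countable, and $F^{(\alpha)}$ has fewer than $m$ points | $Y=\Omega_{\alpha,m}\cup\{p,q\}$, where each of $p,q$ is a point of $\Omega_{\alpha,m}^{(\alpha)}$ or a new isolated point | 4 if $m=1$, otherwise 5 |
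| (c) | countable | $Y=C\oplus\{p,q\}$ or $Y=S\oplus\{p,q\}$ | 4 |
| (d) | metrizable | $Y=D\oplus\{p,q\}$ or $Y=S\oplus\{p,q\}$ | 4 |

Row (b) with $\alpha=m=1$ is the class of all finite spaces.

**Theorem A.** *Let $\mathfrak F$ be any class in the table. A separable Rosenthal compactum is $\mathfrak F$-fibered if and only if it contains neither $A$ nor $R(\tau)$ for any test triple $\tau$ of $\mathfrak F$.*

In row (a) the two spaces $R(\tau)$ are $D_n(C)$ and $S_n(C)$. The spaces $S_n(C)$ and $S_n(I)$ embed in each other [APT, §3.1]. Thus the first row reads as follows.

**Corollary.** *Let $n\geq 2$. A separable Rosenthal compactum is premetric of degree at most $n-1$ if and only if it contains none of $A$, $S_n(I)$, $D_n(C)$.*

This contains the theorem of [APT], since a space of finite degree does not contain $A$.

Separability can also be weakened. A family $(f_z)_{z\in Z}$ of functions on $X$, indexed by a Polish space, is a *Borel family* if $(z,x)\mapsto f_z(x)$ is Borel. Call a Rosenthal compactum *Borel parametrized* if it has a representation $K\subseteq B_1(X)$ which is the range of a Borel family. Separable Rosenthal compacta have this property (see §2), and so do many nonseparable ones, such as $D_n(C)$.

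**Theorem B.** *Let $\mathfrak F$ be any class in the table. A first countable, Borel parametrized Rosenthal compactum is $\mathfrak F$-fibered if and only if it contains no $R(\tau)$ with $\tau$ a test triple of $\mathfrak F$.*

Some definability hypothesis is necessary, by the Bernstein set example in [APT, §4].

**Theorem C.** *For each class in the table, each forbidden space in Theorem A embeds in a separable Rosenthal compactum which contains none of the other forbidden spaces for that class.*

The distinction between left and right limits along a Cantor set comes from [To] and [APT]. The main new step is Proposition 4. It produces these limits for whole subsets of $K$, with no bound on their size, by a Baire category argument that uses a measurable choice of neighbourhood bases.

## 2. Tools and first reductions

We use four published theorems.

**(T1)** [BFT] In a Rosenthal compactum, every point of the closure of a set is the limit of a sequence from that set.

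**(T2)** [De]; see [Do, Theorem 2]. Let $(e_m)$ be a sequence in a compact set $K\subseteq B_1(X)$. Let $Z$ be Polish and let $m_k:Z\to\mathbb N$ be Borel maps. Then there is a Borel family $(h_z)$ such that each $h_z$ is the limit of a subsequence of $(e_{m_k(z)})_k$.

The statement in [Do] is for continuous functions. It applies after refining the topology of $X$ to make all the $e_m$ continuous.

**(T3)** [To] A separable Rosenthal compactum which is not first countable contains $A$.

**(T4)** [SR], [Lo] Let $\Gamma,X$ be Polish and let $B\subseteq\Gamma\times X$ be Borel, with all sections $B_\gamma$ of type $F_\sigma$. Then $B$ is $F_\sigma$ for some finer Polish topology on $\Gamma$.

We also use standard facts from [Ke]: refinement of Polish topologies, the Baire property of analytic sets, the Kuratowski–Ulam theorem, and Jankov–von Neumann uniformization. Two consequences will be used repeatedly.

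- If an analytic set $B\subseteq Z\times W$ has nonmeagre projection to $Z$, it has a continuous uniformization on some nonmeagre $G_\delta$ subset of that projection.
- If a Cantor set is covered by countably many sets with the Baire property, one of them contains a Cantor set.

*Shrinking* a Cantor set means passing to a Cantor subset. Recall also that $S$ has no uncountable metrizable subspace.

**Lemma 1.** *A continuous map from $R(Y,p,q)$ to a metric space is constant on all but countably many of the sets $\{a\}\times Y$. Moreover, for $\mathfrak F$ in the table, an $\mathfrak F$-fibered space contains neither $A$ nor $R(\tau)$ for a test triple $\tau$ of $\mathfrak F$.*

*Proof.* Suppose that infinitely many sets $\{a\}\times Y$ have images of diameter greater than $\varepsilon$. Choose a strictly monotone sequence of such $a$. The corresponding sets converge to a single point, contradicting continuity. This proves the first assertion.

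Each class $\mathfrak F$ is hereditary for closed subspaces and omits the space $Y$ of each of its test triples. This excludes $R(\tau)$. A continuous map from $A$ to a metric space is constant off a countable set, so it has a nonmetrizable fibre. This excludes $A$. ∎

Let $K\subseteq B_1(X)$ be compact with a dense sequence $(e_m)$. Apply (T2) with $Z=\mathbb N^{\mathbb N}$ and $m_k(z)=z(k)$. By (T1), the resulting Borel family has range $K$; this observation is in [Do]. Hence Theorem A follows from Theorem B, (T3) and Lemma 1. Lemma 1 also gives one direction of Theorem B.

**Standing assumptions for §§3–5.** The set $K=\{u_\gamma:\gamma\in\Gamma\}\subseteq B_1(X)$ is compact and first countable, and $(u_\gamma)$ is a Borel family.

Replacing $X$ by $X\times\{-1,1\}$ and each $g\in K$ by $(x,\varepsilon)\mapsto\varepsilon g(x)$, we may assume that
$$\text{for all distinct }g,h\in K\text{ there is }x\text{ with }g(x)<h(x).\tag{1}$$
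By (T4), applied to the countably many rational intervals, we may assume that
$$\{(\gamma,x):u_\gamma(x)\in J\}\text{ is }F_\sigma\text{ for every open }J\subseteq\mathbb R.\tag{2}$$

For countable $T\subseteq X$, a *$T$-fibre* is a fibre of the restriction map $K\to\mathbb R^T$. We say that $x\in X$ *splits* $F\subseteq K$ if evaluation at $x$ is not constant on $F$.

## 3. One-sided limits

### Choosing neighbourhood bases

**Lemma 2.** *Let $(l_z)_{z\in Z}$ be a Borel family in $K$. There are Borel maps $\xi_j:Z\to X$ such that, for comeagre many $z$, the sets*
$$V_k(z)=\{g\in K:\ |g(\xi_j(z))-l_z(\xi_j(z))|<2^{-k}\text{ for all }j\le k\}$$
*form a neighbourhood base at $l_z$.*

*Proof.* By compactness, it suffices to arrange that, for comeagre many $z$, every $g\in K\setminus\{l_z\}$ differs from $l_z$ at some $\xi_j(z)$.

Give the Borel set
$$W=\{(z,\gamma,x'):u_\gamma(x')\ne l_z(x')\}$$
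a finer topology which is Polish. For $w=(z,\gamma,x')$ write $\gamma(w)=\gamma$ and $g_w=u_\gamma$. Let $W_z$ be the closed subset of $W$ with first coordinate $z$. Then $\{g_w:w\in W_z\}=K\setminus\{l_z\}$. Fix a countable base $\mathcal O$ of $W$.

By (2), there are rational open intervals $J_i$ and closed sets $H_i\subseteq\Gamma\times X$ such that, for each rational open interval $J$,
$$\{(\gamma,x):u_\gamma(x)\in J\}=\bigcup\{H_i:J_i=J\}.$$
Put
$$M_i(z,x)=\{w\in W_z:(\gamma(w),x)\in H_i\text{ and }l_z(x)\notin J_i\}.$$
These sets are closed, and their union over $i$ is $\{w\in W_z:g_w(x)\ne l_z(x)\}$.

A *control* consists of a countable set $\Xi$ of Borel maps $Z\to X$ and Borel sets $Z_O\subseteq Z$, for $O\in\mathcal O$, with the following property:

> If $z\in Z_O$ and $w\in W_z\cap O$, then $g_w(\xi(z))\ne l_z(\xi(z))$ for some $\xi\in\Xi$.

A componentwise union of countably many controls is a control. For each $O\in\mathcal O$ and each member $U$ of a countable base of $Z$, choose, if possible, a control whose set $Z_O$ is comeagre in $U$. Let $(\Xi,(Z_O))$ be the union of the chosen controls. It is maximal in this sense: for any other control $(\Xi',(Z'_O))$, every set $Z'_O\setminus Z_O$ is meagre.

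Consider the closed sets
$$W_z^*=W_z\setminus\bigcup\{O:z\in Z_O\}.$$
The relation $w\in W_z^*$ is Borel. It suffices to show that $W_z^*$ is empty for comeagre many $z$.

Suppose not. By uniformization, there are a nonmeagre Borel set $Z_1$ and Borel maps $w_j:Z_1\to W$ such that $\{w_j(z):j\in\mathbb N\}$ is a dense subset of $W_z^*$. Indeed, for each $O$ select a point of $W_z^*\cap O$ when there is one, and any point of $W_z^*$ otherwise. These selections are Baire measurable, so they are Borel after a meagre set is discarded.

Fix $z\in Z_1$. Since $l_z$ is a $G_\delta$ point, countably many sets $M_i(z,x)$ cover $W_z$. By Baire's theorem there are $O,i,x$ with
$$\emptyset\ne W_z^*\cap O\subseteq M_i(z,x).\tag{3}$$
For fixed $O$ and $i$, condition (3) is Borel in $(z,x)\in Z_1\times X$, since it can be tested on the points $w_j(z)$. Hence there are fixed $O,i$, a nonmeagre Borel set $Z_2\subseteq Z_1$, and a Borel map $\xi:Z\to X$, such that (3) holds with $x=\xi(z)$ for all $z\in Z_2$.

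Add $\xi$ to $\Xi$ and add $Z_2$ to $Z_O$. The result is a control, because the points of $W_z\setminus W_z^*$ were already handled by $\Xi$. But (3) implies $Z_2\cap Z_O=\emptyset$. This contradicts maximality. ∎

### Flat families

The next lemma is the usual kernel argument from Hurewicz-type dichotomies.

**Lemma 3.** *Let $(N_x)_{x\in X}$ be $F_\sigma$ subsets of a Polish space $Z_0$, no countably many of which cover $Z_0$. Then there is a nonempty closed $Z\subseteq Z_0$ such that every $N_x\cap Z$ is meagre in $Z$.*

*Proof.* Remove from $Z_0$ all open sets that are covered by countably many $N_x$, and call the remainder $Z$. The removed part is itself covered by countably many $N_x$, so $Z\neq\emptyset$. If $N_x\cap Z$ were nonmeagre in $Z$, it would contain a nonempty set $U\cap Z$ with $U$ open. Then $U$ would have been removed. ∎

A family $(F_z)_{z\in Z}$ of subsets of $K$ is *flat* if:

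- $Z$ is a nonempty Polish space without isolated points;
- there is a Borel family $(f_z)$ with $f_z\in F_z$;
- the set $\{(x,z):x\text{ splits }F_z\}$ is analytic, and for each $x$ its section is meagre in $Z$.

For example, the singletons of a Borel family indexed by a Cantor set form a flat family.

A *system* is a family $(Y_a,l_a,r_a)_{a\in P}$, indexed by a Cantor set $P\subseteq C$, such that:

- $Y_a\subseteq K$ is closed, and $(l_a)$, $(r_a)$ are Borel families with $l_a,r_a\in Y_a$;
- $Y_b\to l_a$ as $b\uparrow a$ in $P$, and $Y_b\to r_a$ as $b\downarrow a$ in $P$.

The first convergence means that for each neighbourhood $V$ of $l_a$ there is $k$ such that $Y_b\subseteq V$ whenever $b\in P$, $b<a$ and $b|k=a|k$. The second is symmetric. Shrinking $P$ gives a *subsystem*.

**Proposition 4.** *For every flat family $(F_z)_{z\in Z}$ there are a system $(Y_a,l_a,r_a)_{a\in P}$ and a continuous injection $\iota:P\to Z$ such that*
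$$Y_a=\overline{F_{\iota(a)}}\cup\{l_a,r_a\}\subseteq\overline{\textstyle\bigcup_zF_z}.$$

*Proof.* Fix a complete metric on $Z$ and a countable base $\mathcal U$ of nonempty open sets. For each $U\in\mathcal U$, compactness of $K$ gives a point $p_U\in K$ such that
$$\{w\in U:f_w\in V\}\text{ is nonmeagre for every neighbourhood }V\text{ of }p_U.\tag{4}$$
Call a decreasing sequence $(G_k)$ of open subsets of $Z^2$ *rich* if every $G_k$ meets $U\times U$ for every $U\in\mathcal U$.

**Claim.** *Given a rich sequence $(G_k)$, there are a rich sequence $(G_k')$ with $G_k'\subseteq G_k$, a comeagre set $H\subseteq Z^2$, and a Borel family $(\lambda_z)$ in $K$, with the following property. For every $z$ and every neighbourhood $V$ of $\lambda_z$, there is $k$ such that $F_w\subseteq V$ whenever $(z,w)\in G_k'\cap H$.*

*Proof of the claim.* For each $k$, enumerate the pairs $(U',U)\in\mathcal U^2$ with $U'\times U\subseteq G_k$ and $\operatorname{diam}(U'\cup U)<2^{-k}$. By richness, the union $O_k$ of their first members is dense and open. For $z\in O_k$, let $U_k(z)$ be the second member of the first pair with $z\in U'$. For other $z$, let $U_k(z)$ be a fixed member of $\mathcal U$.

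By (T2), there is a Borel family $(\lambda_z)$ such that $\lambda_z$ is a cluster point of $(p_{U_k(z)})_k$. Apply Lemma 2 to this family, obtaining $\xi_j$ and $V_k(z)$. Define decreasing Borel sets
$$B_k=\{(z,w)\in G_k:f_w\in V_k(z)\}.$$

Fix $k$, a set $U\in\mathcal U$, and $z\in U\cap\bigcap_iO_i$. There is $i\ge k$ with $U_i(z)\subseteq U$ and $p_{U_i(z)}\in V_k(z)$. Since $\{z\}\times U_i(z)\subseteq G_k$, (4) shows that the section of $B_k$ at $z$ is nonmeagre in $U$. By Kuratowski–Ulam, $B_k$ is nonmeagre in $U\times U$.

Let $G_k'$ be the union of the open subsets of $G_k$ in which $B_k$ is comeagre. Then $(G_k')$ is rich, and $G_k'\setminus B_k$ is meagre. Let $H$ be the set of pairs $(z,w)$ such that:

1. $(V_k(z))_k$ is a base at $\lambda_z$;
2. $(z,w)\notin\bigcup_k(G_k'\setminus B_k)$;
3. no $\xi_j(z)$ splits $F_w$.

By flatness, the third condition fails on an analytic set with meagre vertical sections. Thus $H$ is comeagre.

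If $(z,w)\in G_k'\cap H$, then $f_w\in V_k(z)$. Membership in $V_k(z)$ depends only on the coordinates $\xi_j(z)$, so the third condition gives $F_w\subseteq V_k(z)$. This proves the claim.

Apply the claim to the constant sequence $Z^2$, obtaining $(G_k')$, $H'$ and $(\lambda_z)$. Then apply it to the rich sequence $\{(w,z):(z,w)\in G_k'\}$, obtaining $(G_k'')$, $H''$ and a Borel family $(\rho_z)$. Choose decreasing dense open sets $H_k\subseteq Z^2$ with $\bigcap_k H_k\subseteq H'\cap H''$.

As in the proof of Mycielski's theorem, construct nonempty open sets $U_s\subseteq Z$, for $s\in2^{<\mathbb N}$, such that:

- $\operatorname{diam}U_s\le2^{-|s|}$, and $U_{s0},U_{s1}$ have disjoint closures contained in $U_s$;
- $U_{s0}\times U_{s1}\subseteq G''_{|s|}$;
- $U_s\times U_t\subseteq H_k$ for distinct $s,t\in2^k$.

The first two requirements can be met because $(G_k'')$ is rich and $Z$ has no isolated points. The third is then met by finitely many further reductions of the sets at the new level. Let $\iota:C\to Z$ be the resulting continuous injection.

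If $b<a$ and $b|k=a|k$, then
$$(\iota(a),\iota(b))\in G_k'\cap H',\qquad(\iota(b),\iota(a))\in G_k''\cap H''.$$
Put $l_a=\lambda_{\iota(a)}$ and $r_a=\rho_{\iota(a)}$. By the claim, $F_{\iota(b)}\to l_a$ as $b\uparrow a$, and $F_{\iota(b)}\to r_a$ as $b\downarrow a$.

Let $P$ be a Cantor set of sequences that are not eventually constant. Its points are two-sided limit points of $C$, so $l_a,r_a\in\overline{\bigcup_zF_z}$ for $a\in P$. Define $Y_a$ as in the statement.

Let $V$ be a closed neighbourhood of $l_a$. Choose $k$ such that $F_{\iota(b)}\subseteq V$ for all $b$ in the open set $N=\{b\in C:b<a,\ b|k=a|k\}$. For $b\in N\cap P$, both $l_b$ and $r_b$ are limits of points $f_{\iota(b')}$ with $b'\in N$. Hence $Y_b\subseteq V$. The argument for $r_a$ is symmetric. ∎

### From systems to embeddings

**Proposition 5.** *Let $(Y_a,l_a,r_a)_{a\in P}$ be a system. Let $Y$ be a compact space with at least two points, and let $p,q\in Y$. Suppose that for each $a\in P$ there is an embedding $j_a:Y\to Y_a$ with $j_a(p)=l_a$ and $j_a(q)=r_a$. Then $\bigcup_aY_a$ contains $R(Y,p,q)$.*

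No measurability of $a\mapsto j_a$ is assumed.

*Proof.* We first shrink $P$ so that the sets $Y_a$ are pairwise disjoint. Let $W\subseteq P$ be nonempty and relatively clopen. Let $\Lambda$ consist of the points $l_a$ for which $a\in W$ is a limit from the left in $P$, and the points $r_a$ for which $a\in W$ is a limit from the right. This set is nonempty.

Suppose $\Lambda=\{g\}$, and let $V$ be a neighbourhood of $g$. Every $a\in W$ has a punctured neighbourhood on which $Y_b\subseteq V$. By compactness, $Y_b\subseteq V$ for all but finitely many $b\in W$. By first countability, $Y_b=\{g\}$ for all but countably many $b\in W$. This is impossible, since $|Y_b|\ge2$.

So $\Lambda$ has two distinct points. Using disjoint neighbourhoods of them, we find nonempty clopen sets $W_0,W_1\subseteq W$, of arbitrarily small diameter, with
$$\bigcup_{b\in W_0}Y_b\ \cap\ \bigcup_{b\in W_1}Y_b=\emptyset.$$
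Iterating gives a Cantor scheme, and hence the required Cantor subset.

Identify this subset with $C$ by an increasing homeomorphism. The map $(a,y)\mapsto j_a(y)$ is then injective on $R(Y,p,q)$. To check continuity, let a net $(a_i,y_i)$ converge to $(a,y)$. By passing to subnets, it suffices to consider three cases.

- If all $a_i=a$, use the continuity of $j_a$.
- If all $a_i<a$, then $y=p$, and $j_{a_i}(y_i)\to l_a=j_a(p)$.
- If all $a_i>a$, then $y=q$, and $j_{a_i}(y_i)\to r_a=j_a(q)$.

By compactness the map is an embedding. ∎

Call a system *split* if $l_a\ne r_a$ for all $a$, and *unsplit* if $l_a=r_a$ for all $a$. The set $\{a:l_a\ne r_a\}$ is analytic, so every system has a split or an unsplit subsystem. Taking $|Y|=2$ in Proposition 5 gives:

$(*)$ *The union of a split system contains $S$. The union of an unsplit system with all $|Y_a|\ge2$ contains $D$.*

For $\bar\gamma=(\gamma_i)\in\Gamma^{\mathbb N}$, write $F(\bar\gamma)=\{u_{\gamma_i}:i\in\mathbb N\}$.

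**Proposition 6.** *Let $\mathcal A\subseteq\Gamma^{\mathbb N}$ be analytic, with $|F(\bar\gamma)|\ge2$ for all $\bar\gamma\in\mathcal A$. Suppose that for every countable $T\subseteq X$, some $F(\bar\gamma)$ with $\bar\gamma\in\mathcal A$ lies in a $T$-fibre. Then there are a system, either split or unsplit, and a continuous map $a\mapsto\bar\gamma(a)\in\mathcal A$, such that*
$$Y_a=\overline{F(\bar\gamma(a))}\cup\{l_a,r_a\}\subseteq\overline{\textstyle\bigcup_{\bar\gamma\in\mathcal A}F(\bar\gamma)}.$$

*Proof.* Let $\varphi:\mathbb N^{\mathbb N}\to\mathcal A$ be a continuous surjection. By (2), the sets
$$N_x=\{z:x\text{ splits }F(\varphi(z))\}$$
are $F_\sigma$, and the relation $z\in N_x$ is Borel. By hypothesis, no countably many $N_x$ cover $\mathbb N^{\mathbb N}$. Take $Z$ from Lemma 3. Every point of $Z$ lies in some $N_x$, so $Z$ has no isolated points. Thus $(F(\varphi(z)))_{z\in Z}$ is flat. Apply Proposition 4 and pass to a subsystem. ∎

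## 4. Theorem B for rows (a) and (b)

Suppose that $K$ is not $\mathfrak F$-fibered. Then
$$\text{for every countable }T\subseteq X,\text{ some }T\text{-fibre is not in }\mathfrak F.\tag{5}$$
We must embed some $R(\tau)$ in $K$.

### Row (a)

Apply Proposition 6 to the analytic set $\{\bar\gamma:|F(\bar\gamma)|\ge n\}$. Each $Y_a$ has an $n$-point subset containing $l_a$ and $r_a$. Proposition 5 gives $S_n(C)$ if the system is split, and $D_n(C)$ if it is unsplit. ∎

### Derivatives

We need some standard facts about first countable compacta. For $\bar x\in X^{\mathbb N}$, define $\theta_{\bar x}:K\to\mathbb R^{\mathbb N}$ by $\theta_{\bar x}(g)=(g(x_j))_j$.

**Lemma 7.** *Let $F\subseteq K$ be closed, $1\le\alpha<\omega_1$ and $1\le m<\omega$.*

1. *If $y\in F^{(\alpha)}$, every neighbourhood of $y$ in $F$ contains a copy of $[0,\omega^\alpha]$ in which $y$ corresponds to $\omega^\alpha$.*
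2. *If $F$ is scattered, it is countable.*
3. *$|F^{(\alpha)}|\ge m$ if and only if $|\theta_{\bar x}(F)^{(\alpha)}|\ge m$ for some $\bar x$. Also, $F$ is uncountable if and only if some $\theta_{\bar x}(F)$ is uncountable.*
4. *The conditions "$|\overline{F(\bar\gamma)}^{(\alpha)}|\ge m$" and "$\overline{F(\bar\gamma)}$ is uncountable" are analytic in $\bar\gamma$.*

*Proof.* (1) We find a countable compact $L$ in the given neighbourhood with $L^{(\alpha)}=\{y\}$. We use induction on $\alpha$, starting with a singleton for $\alpha=0$.

Choose nondecreasing $\alpha_k<\alpha$ with $\sup_k(\alpha_k+1)=\alpha$. By first countability, there are points $y_k\in F^{(\alpha_k)}\setminus\{y\}$ with pairwise disjoint neighbourhoods that lie in the given one and converge to $y$. Inside these neighbourhoods choose countable compacta $L_k$ with $L_k^{(\alpha_k)}=\{y_k\}$. Put $L=\{y\}\cup\bigcup_kL_k$. By the Mazurkiewicz–Sierpiński classification, $L$ is homeomorphic to $[0,\omega^\alpha]$.

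(2) By induction on its rank, every point $y$ has a countable neighbourhood. Indeed, take a compact neighbourhood $N$ whose other points have smaller rank. Then $N\setminus\{y\}$ is locally countable and $\sigma$-compact, hence countable. Now use compactness of $F$.

(3) For a continuous map $\theta$ on a compact space $F$ we have $\theta(F)^{(\alpha)}\subseteq\theta(F^{(\alpha)})$. Conversely, if $|F^{(\alpha)}|\ge m$, then $F$ contains $\Omega_{\alpha,m}$ by (1), and some $\theta_{\bar x}$ is injective on this countable set.

If $F$ is uncountable, it is not scattered, so it maps continuously onto $[0,1]$. Such a map depends on countably many coordinates. The converse is trivial.

(4) The map $(\bar\gamma,\bar x)\mapsto\overline{\theta_{\bar x}(F(\bar\gamma))}$ into the hyperspace of compact subsets of $\mathbb R^{\mathbb N}$ is Borel. In that hyperspace the $\alpha$-th derivative is a Borel map, and the uncountable sets form an analytic set [Ke]. Apply (3). ∎

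### Row (b)

By (5) and Lemma 7(2), for every countable $T$ some $T$-fibre $F$ has $|F^{(\alpha)}|\ge m$. This fibre contains $\Omega_{\alpha,m}$. So Proposition 6 applies to
$$\mathcal A=\{\bar\gamma:|\overline{F(\bar\gamma)}^{(\alpha)}|\ge m\}.$$
Write $E_a=\overline{F(\bar\gamma(a))}$ for the resulting sets.

Apply Lemma 2 to $(l_a)$, and shrink $P$ so that $(V_k(a))_k$ is a base at $l_a$ for every $a$. Then $l_a\in E_a^{(\alpha)}$ if and only if, for every $k$, there is a sequence in $F(\bar\gamma(a))\cap V_k(a)$ whose closure has nonempty $\alpha$-th derivative. By Lemma 7(4) this condition is analytic in $a$. Shrink $P$ so that its truth value is constant. Do the same for the condition $r_a\in E_a^{(\alpha)}$.

For each $a$ choose an $m$-point set $M_a\subseteq E_a^{(\alpha)}$. Include $l_a$ if possible, and then include $r_a$ if possible. By Lemma 7(1), $E_a$ contains a copy of $\Omega_{\alpha,m}$ which has $\alpha$-th derivative $M_a$ and avoids $\{l_a,r_a\}\setminus M_a$. Adding $l_a$ and $r_a$ as the marked points gives a test triple, whose type does not depend on $a$. Proposition 5 completes the proof. ∎

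## 5. Theorem B for rows (c) and (d)

We first find analytic conditions that witness copies of $S$ and $D$. Fix a countable dense set $Q\subseteq C$. In the following two definitions, $\xi:C\to X$ is continuous and $s<t$ are rational.

A *cut pattern* consists of $\xi,s,t$ and $(\gamma_d)_{d\in Q}\in\Gamma^Q$ such that, for all $a\in C$,
$$u_{\gamma_d}(\xi(a))\le s\ \text{ if }d<a,\qquad u_{\gamma_d}(\xi(a))\ge t\ \text{ if }d>a.$$

A *point pattern* consists of $\xi,s,t$ and a continuous map $\gamma:C\to\Gamma$ such that, for all $a\in C$,
$$u_{\gamma(a)}(\xi(a))\ge t,\qquad u_{\gamma(b)}(\xi(a))\le s\ \text{ if }b\ne a.$$

The *functions of the pattern* are the $u_{\gamma_d}$, respectively the $u_{\gamma(b)}$.

Give the spaces of continuous maps on $C$ their Polish topologies of uniform convergence. For fixed $s,t$, the patterns of each kind form a $G_\delta$ set. Indeed, by (2), failure of the conditions is a countable union of projections of closed sets along the compact factor $C$ or $C^2$. So the patterns of each kind form a Polish space, with $(s,t)$ as a discrete parameter.

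**Lemma 8.**

1. *The closure of the functions of a cut pattern contains $S$.*
2. *For a point pattern and a Cantor set $L\subseteq C$, the closure of $\{u_{\gamma(b)}:b\in L\}$ contains $S$ or $D$.*
3. *Every copy of $S$ in $K$ includes all the functions of some cut pattern.*
4. *If $T$ is countable, every nonmetrizable $T$-fibre which does not contain $S$ includes all the functions of some point pattern.*

*Proof.* (1) Choose $d_k(b)\in Q$, Borel in $b\in C$, with $d_k(b)\to b$. By (T2) there is a Borel family $(h_b)$ in the given closure such that
$$h_b(\xi(a))\le s\ \text{ for }b<a,\qquad h_b(\xi(a))\ge t\ \text{ for }b>a.$$
Apply Proposition 4 to the singletons $\{h_b\}$.

Suppose that the resulting system has an unsplit subsystem, indexed by $P$. Choose $a\in P$ such that $\iota(a)$ is a two-sided limit point of $\iota(P)$. We have $h_{\iota(b)}\to l_a$ as $b\to a$ in $P\setminus\{a\}$. Hence $l_a(\xi(\iota(a)))$ is both at most $s$ and at least $t$, a contradiction. So there is a split subsystem, and $(*)$ applies.

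(2) Apply Proposition 4 to the singletons $\{u_{\gamma(b)}\}$, $b\in L$. If $a$ is a limit from the left in $P$, then
$$l_a(\xi(\iota(a)))\le s<t\le u_{\gamma(\iota(a))}(\xi(\iota(a))).$$
Thus $|Y_a|\ge2$ for all but countably many $a$. Shrink $P$ and apply $(*)$.

(3) Let $E\subseteq K$ be a copy of $S$. It is separable, so it is the range of a Borel family, and §3 applies with $E$ in place of $K$. No countable subset of $X$ separates the points of $E$. Proposition 6, applied to the sequences whose first two functions differ, gives a system in $E$ with all $|Y_a|\ge2$. Since $S$ does not contain $D$, this system is split.

By (1) of §2 and uniformization, we can shrink $P$ and find a continuous $\xi:P\to X$ and rationals $s<t$ with
$$l_a(\xi(a))<s<t<r_a(\xi(a))\qquad(a\in P).$$
For each $a$ there is $k$ such that, for all $b\in P$ with $b|k=a|k$,
$$l_b(\xi(a))\le s\ \text{ if }b<a,\qquad l_b(\xi(a))\ge t\ \text{ if }b>a.$$
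For fixed $k$ this condition on $a$ is coanalytic. Shrink $P$ so that one $k$ works for all $a$, and so that all members of $P$ have the same first $k$ digits. Identify $P$ with $C$ by an increasing homeomorphism. Then the $l_d$, $d\in Q$, are the functions of a cut pattern.

(4) Let $E$ be the fibre. The set $\{\gamma:u_\gamma\in E\}$ is Borel. Apply Proposition 6 to
$$\{\bar\gamma:F(\bar\gamma)\subseteq E,\ u_{\gamma_0}\ne u_{\gamma_1}\}.$$
The resulting system lies in $E$, so it is unsplit by $(*)$.

For each $a$, one of $u_{\gamma_0(a)}$ and $u_{\gamma_1(a)}$ differs from $l_a$. Shrink $P$ so that the same index $i$ always works, and put $\gamma(a)=\gamma_i(a)$. Shrinking again, find a continuous $\xi$ and rationals $s<t$ with
$$l_a(\xi(a))<s<t<u_{\gamma(a)}(\xi(a)).$$
We have $u_{\gamma(b)}\to l_a$ as $b\to a$ in $P\setminus\{a\}$. The final shrinking in part (3) therefore gives $u_{\gamma(b)}(\xi(a))\le s$ for all distinct $a,b\in P$. This is a point pattern. ∎

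Now assume (5) for row (c) or row (d). Each $B\in\{C,S,D\}$ contains three pairwise disjoint copies of itself. So if $Y_a$ contains $B$, it contains a copy of $B$ avoiding $l_a$ and $r_a$. After passing to a split or unsplit subsystem, Proposition 5 gives:

$(**)$ *Let $B\in\{C,S,D\}$. If every $Y_a$ in a system contains $B$, then $K$ contains $R(B\oplus\{p,q\},p,q)$, either with $p=q$ or with $p\ne q$.*

Suppose first that for every countable $T$ some $T$-fibre contains $S$. Identify $Q$ with $\mathbb N$, and let $\mathcal A$ be the analytic set of sequences $(\gamma_d)$ that occur in cut patterns. By Lemma 8(3), Proposition 6 applies. By Lemma 8(1), every $Y_a$ contains $S$. Then $(**)$ proves the theorem for both rows.

We may therefore fix a countable set $T_0$ such that **no $T_0$-fibre contains $S$**.

### Row (c)

Let $\mathcal A$ consist of all $\bar\gamma$ such that $F(\bar\gamma)$ lies in a $T_0$-fibre and has uncountable closure. This set is analytic by Lemma 7(4).

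For every countable $T\supseteq T_0$ there is an uncountable $T$-fibre $F$. Choose $\bar x$ with $\theta_{\bar x}(F)$ uncountable. A countable subset of $F$ whose image is dense in $\theta_{\bar x}(F)$ has uncountable closure. Hence Proposition 6 applies to $\mathcal A$.

Each set $\overline{F(\bar\gamma(a))}$ is separable and uncountable, and does not contain $S$. If it is metrizable, it contains $C$. If it is not, row (a) with $n=2$ shows that it contains $D$, and hence $C$. Apply $(**)$. ∎

### Row (d)

Countable subsets of $D$ have metrizable closure, so Proposition 6 does not suffice here. We construct a flat family of uncountable sets instead.

Let $Z_0$ be the space of point patterns whose functions all lie in one $T_0$-fibre. This additional condition is $G_\delta$, by (2) and compactness of $C$. So $Z_0$ is Polish. Write $g_{z,b}$, $b\in C$, for the functions of the pattern $z$. Fix $b_0\in C$ and put $f_z=g_{z,b_0}$.

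For $x\in X$, the set
$$E_x=\{(z,b)\in Z_0\times C:g_{z,b}(x)\ne f_z(x)\}$$
is a union of closed sets $E_{x,i}$, $i\in\mathbb N$. Let $N_x$ be the set of $z$ at which the section of $E_x$ is nonmeagre in $C$. Then
$$N_x=\bigcup_i\ \bigcup_{O}\ \{z:\{z\}\times O\subseteq E_{x,i}\},$$
where $O$ ranges over the cylinders of $C$. Thus $N_x$ is $F_\sigma$.

Let $T\supseteq T_0$ be countable. By (5) and Lemma 8(4), some $z\in Z_0$ has all its functions in one $T$-fibre. This $z$ is outside $\bigcup_{x\in T}N_x$. So Lemma 3 gives a nonempty closed $Z\subseteq Z_0$ in which every $N_x$ is meagre. By Kuratowski–Ulam,
$$E_x\cap(Z\times C)\text{ is meagre in }Z\times C\text{ for every }x.\tag{6}$$

Let $\mathcal L$ be the space of Cantor subsets of $C$. It is a dense $G_\delta$ in the hyperspace of nonempty compact subsets of $C$, and it has no isolated points. For $(z,L)\in Z\times\mathcal L$ put
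$$F_{z,L}=\{f_z\}\cup\{g_{z,b}:b\in L\}.$$
We check that this family is flat. A point $x$ splits $F_{z,L}$ exactly when $\{z\}\times L$ meets $E_x$, and this is an analytic relation. By (6), it remains to show that for closed nowhere dense $N\subseteq Z\times C$, the set
$$\{(z,L):(\{z\}\times L)\cap N\ne\emptyset\}$$
is nowhere dense.

Take a nonempty basic open set $W\times\langle O_1,\dots,O_k\rangle$, where the second factor is a Vietoris neighbourhood. In $k$ successive steps, find nonempty open sets $W'\subseteq W$ and $O_i'\subseteq O_i$ such that every $W'\times O_i'$ misses $N$. Then $W'\times\langle O_1',\dots,O_k'\rangle$ misses the displayed set. This proves flatness.

Each $\overline{F_{z,L}}$ lies in a $T_0$-fibre, so it does not contain $S$. By Lemma 8(2) it contains $D$. Proposition 4 and $(**)$ finish the proof. ∎

This completes the proofs of Theorems A and B.

## 6. Proof of Theorem C

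For $A$, take the compact set of functions on $C$ consisting of $0$ and the indicators of all cylinders and all singletons. It is a separable, scattered Rosenthal compactum containing $A$. Every $R(\tau)$ maps onto $C$, so no $R(\tau)$ is scattered.

For the other spaces we add countably many isolated points, in the manner of [To], [ADK] and [AT2].

### Separable extensions

Let $Y\subseteq B_1(X)$ be compact, separable and first countable. Fix a dense sequence $(e_m)$ and points $p,q\in Y$. Give $\widehat C=2^{\le\mathbb N}$ its usual compact metrizable topology, in which the finite sequences are isolated.

For $s\in2^{<\mathbb N}$ and $m\le|s|$, define $v_{s,m}=(s,(y_c))\in\widehat C\times Y^C$ by
$$y_c=\begin{cases}e_m&\text{if }s\text{ is an initial segment of }c,\\ p&\text{if }s\text{ branches off to the left of }c,\\ q&\text{if }s\text{ branches off to the right of }c.\end{cases}$$
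Let $\widehat R(Y,p,q)$ consist of $R(Y,p,q)$ and all the points $v_{s,m}$. It has the following properties.

- **It is compact.** There are finitely many points over each finite sequence. If the first coordinates of a net tend to $a\in C$, then its $c$-th coordinates are eventually $p$ for $c>a$, and eventually $q$ for $c<a$. So the set is closed.
- **It is separable.** We have $v_{a|k,m}\to(a,e_m)$ as $k\to\infty$.
- **It is first countable.** The point $(a,y)$ is determined by its first coordinate and its $a$-th coordinate, so it is a $G_\delta$ point.
- **It is Rosenthal.** For each of its points, the function $(c,x)\mapsto y_c(x)$ is of the first Baire class on $C\times X$. Indeed, $C$ is divided into at most three sets, each open or closed, on which $y_c$ is constant. So the space embeds in the product of $\widehat C$ and a Rosenthal compactum.

In particular, $\widehat D=\widehat R(\{0,1\},0,0)$ is a separable, first countable Rosenthal compactum containing $D$. It has finite fibres over $\widehat C$, and its perfect kernel is a Cantor set. Hence it does not contain $S$.

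Fix a class $\mathfrak F$ and a test triple $\tau=(Y,p,q)$. If $Y=D\oplus\{p,q\}$, put $Y^+=\widehat D\oplus\{p,q\}$. Otherwise put $Y^+=Y$. The space $Y^+$ is $\mathfrak F$-fibered: it is metrizable in rows (a) and (b), and it has a finite-to-one map to a metric compactum in rows (c) and (d).

Put $K_\tau=\widehat R(Y^+,p,q)$. This separable Rosenthal compactum contains $R(\tau)$. Being first countable, it does not contain $A$.

### Excluding the other test triples

Let $\tau'=(Y',p',q')$ be a test triple of $\mathfrak F$, and let $j:R(\tau')\to K_\tau$ be an embedding. We show that $\tau'$ has the same type as $\tau$.

By Lemma 1, all but countably many sets $j(\{a\}\times Y')$ lie over a single point of $\widehat C$. Only countably many of them contain a point $v_{s,m}$. Restrict to a Cantor set avoiding these exceptions, and identify it with $C$. Then
$$j(\{a\}\times Y')\subseteq\{\vartheta(a)\}\times Y^+\qquad(a\in C)$$
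for some map $\vartheta:C\to C$. This map is continuous, because $R(\tau')\to C$ is a quotient map. It is not constant on any cylinder, since otherwise $Y^+$ would contain $R(\tau')$, contrary to Lemma 1.

Let $a\in C$ be a sequence which is not eventually constant. Choose $a_k\uparrow a$ with $\vartheta(a_k)\ne\vartheta(a)$. Since $j(a_k,p')\to j(a,p')$, we get
$$j(a,p')\in\{\vartheta(a)\}\times\{p,q\}.$$
Approaching from the right gives the same conclusion for $q'$.

We cannot have both $p'=q'$ and $p\ne q$. In that case $a\mapsto j(a,p')$ would embed a Cantor set in $R(\{p,q\},p,q)$, which consists of $S$ and countably many isolated points. It follows that $j$ induces an embedding $Y'\to Y^+$ which maps $\{p',q'\}$ **onto** $\{p,q\}$. In particular, $p'=q'$ if and only if $p=q$.

In row (a), this determines the triple.

In row (b), the embedding maps $(Y')^{(\alpha)}$ onto $Y^{(\alpha)}$, since both sets have $m$ points. So it preserves the number of marked points in the $\alpha$-th derivative, and this determines the triple.

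In rows (c) and (d), the unmarked summand of $Y'$ embeds in the unmarked summand of $Y^+$. Neither $C$ nor $D$ embeds in $S$, and $S$ embeds in neither $C$ nor $\widehat D$. So again $\tau'$ has the same type as $\tau$. ∎
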